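\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{condition}[thm]{Condition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cons}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\EG}{\underline{E}\Gamma}
\newcommand{\tate}{\widehat{H}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
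\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Out}{Out}

\title{Smith theory for virtual Poincar\'e duality groups and Brown's question on proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every virtual Poincar\'e duality group of dimension $n$ acts properly on a contractible CW complex of dimension $n$. This answers K.~S.~Brown's question on the minimal dimension of contractible proper complexes for all such groups, with no hypothesis on their finite subgroups or on the centralisers of these. The proof rests on a criterion, valid for all virtually torsionfree groups, which involves only the mod $p$ cohomological dimensions of centralisers of $p$-subgroups.
\end{abstract}

\section{Introduction}

A group $\Gamma$ of finite virtual cohomological dimension acts properly on a finite-dimensional contractible CW complex, by a theorem of Serre. Such a complex has dimension at least $\vcd\Gamma$, whereas Serre's construction multiplies this number by the index of a torsionfree subgroup. Brown \cite{Bro79}, \cite[\S VIII.11]{Bro82} asked whether the lower bound can be reached.

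\begin{question}[Brown]\label{q:brown}
Does $\Gamma$ act properly on a contractible CW complex of dimension $\vcd\Gamma$?
\end{question}

In the terminology of Leary--Petrosyan \cite{LP17} this is the \emph{weak form} of the question. The \emph{strong form} asks in addition that all finite subgroups have contractible fixed sets, so that the complex is a model for $\EG$. Neither form holds for all groups: see Leary--Nucinkis \cite{LN03} for the strong form, and \cite{LP17} for groups of dimension two violating the weak form. Positive answers have been obtained for classes of groups which come with a geometry, such as mapping class groups \cite{AM14} and lattices in classical simple Lie groups \cite{ADMS17}.

This article treats the virtual Poincar\'e duality groups, which include all finite extensions of fundamental groups of closed aspherical manifolds. Here no geometry is available in general. A finite group of outer automorphisms need not act on the manifold \cite{BW08}, there need not be a cocompact model for $\EG$ \cite{DL03}, and centralisers of finite subgroups can fail integral Poincar\'e duality even in hyperbolic examples \cite{FL04}. Our main result is that none of this affects Question~\ref{q:brown}.

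\begin{mainthm}\label{thm:A}
Let $\Gamma$ contain a Poincar\'e duality group of dimension $n$ with finite index. Then $\Gamma$ acts properly on a contractible CW complex of dimension $n$. If $n\geq 3$ and $\Gamma$ has no nontrivial finite normal subgroup, all stabilisers can be taken to have prime power order.
\end{mainthm}

The closest earlier result that we know is due to L\"uck \cite{Lue22}, who studied Brown's question with the same groups in view. He obtains the stronger conclusion that $\EG$ has a cocompact $n$-dimensional model, for $n\geq3$. Apart from finiteness hypotheses, he assumes that every nontrivial finite subgroup lies in a unique maximal one and that the latter is selfnormalising. These conditions describe actions with isolated singular points. For arbitrary torsion there is the general bound $\max\{3,n+\ell\}$, where $\ell$ is the maximal length of a chain of nontrivial finite subgroups \cite{Lue00}, and there are refinements using posets of finite subgroups due to Mart\'inez-P\'erez \cite{MP13}. Theorem~\ref{thm:A} removes the error term for contractible proper complexes. We stress that our complexes are in general neither cocompact nor models for $\EG$.

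Dividing by a torsionfree normal subgroup gives the following consequence. Its last sentence holds because an outer action on a centreless group is always induced by an extension \cite[\S IV.6]{Bro82}.

\begin{cor}
Let $M$ be a closed aspherical $n$-manifold and $G$ a finite group. Every extension $1\to\pi_1M\to\Gamma\to G\to1$ is realised by a cellular action of $G$ on an $n$-dimensional CW complex homotopy equivalent to $M$. If $\pi_1M$ has trivial centre, the same holds for every homomorphism $G\to\Out(\pi_1M)$.
\end{cor}

\subsection{Centralisers and numbers of generators}

Fix a torsionfree normal subgroup $\pi\leq\Gamma$ of finite index. For a finite subgroup $H\leq\Gamma$, let $\pi_H$ be its centraliser in $\pi$ and let $d(H)$ be its minimal number of generators. The geometric half of the proof is a criterion which makes no reference to duality.

\begin{mainthm}[cf.\ Theorem~\ref{thm:criterion}]\label{thm:B}
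Let $n\geq4$ and $\vcd\Gamma\leq n$. Suppose that
\begin{equation}\label{eq:key}
\cd_{\F_p}\pi_Q+d(Q)\leq n
\end{equation}
for all primes $p$ and all nontrivial finite $p$-subgroups $Q\leq\Gamma$. Then $\Gamma$ acts on a contractible CW complex of dimension at most $n$ with stabilisers of prime power order.
\end{mainthm}

As in Jones' converse to Smith theory \cite{Jon71}, we first build a singular set whose fixed sets are acyclic mod $p$, and then add free cells. The difficulty is that \eqref{eq:key} only yields a singular set of dimension $n$. Its top cells are chosen to kill homology mod $p$, and at the other primes they could force us to add free cells of dimension $n+1$. We avoid this by obtaining the singular set from an $(n-2)$-skeleton through inverting $p$ on its top homology. The relative chain complex then has $p$-torsion homology, so that mod $p$ information controls it integrally.

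The other half of the proof establishes \eqref{eq:key} in the presence of Poincar\'e duality. For a smooth effective action on a manifold, the corresponding inequality says that a $p$-group acting faithfully on a normal space $\mathbb{R}^r$ is generated by $r$ elements. Smith theory supplies a substitute for the normal space. The transfer of duality to fixed sets goes back to Bredon \cite{Bre73} and Chang--Skjelbred \cite{CS72}. We carry it out on dualising objects, working modulo induced ones, as Hilman--Kirstein--Kremer \cite[\S3.3]{HKK26} do for compact $C_p$-spaces.

Granting these two halves, we can prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The orders of finite subgroups of $\Gamma$ are bounded, so there is a largest finite normal subgroup. After dividing by it, we may assume that it is trivial. Choose $\pi$ to be a Poincar\'e duality group.

If $n=0$ then $\Gamma$ is trivial, and if $n=1$ it is infinite cyclic or infinite dihedral. If $n=2$ then $\pi$ is a closed surface group \cite{Eck87}, so $\Gamma$ is either a plane crystallographic group or, by \cite{Ker83}, a discrete group of isometries of the hyperbolic plane. For $n\geq3$, Corollary~\ref{cor:inequality} gives \eqref{eq:key}. If $n\geq4$ we apply Theorem~\ref{thm:B}. If $n=3$ we apply Theorem~\ref{thm:criterion}, whose additional hypothesis is verified in Proposition~\ref{prop:three}.
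\end{proof}

\subsection{The strong form}

We do not decide the strong form for all virtual Poincar\'e duality groups. Mart\'inez-P\'erez \cite[\S5]{MP13} has asked about it for Bredon--Poincar\'e duality groups, in which all the $\pi_H$ satisfy integral Poincar\'e duality. A short argument settles the case of nilpotent torsion.

\begin{mainthm}\label{thm:C}
Let $\vcd\Gamma=n\geq3$. Suppose that every finite subgroup $H\leq\Gamma$ is nilpotent and that every $\pi_H$, including $\pi$, is a Poincar\'e duality group. Then $\EG$ has a model of dimension $n$.
\end{mainthm}

\subsection*{Structural overview}

Section~\ref{sec:recollections} collects the results that we quote, along with some standard lemmas. In \S\ref{sec:duality} we prove \eqref{eq:key} for virtual Poincar\'e duality groups and examine its equality case in dimension three. The complex is constructed in \S\ref{sec:construction}, which does not depend on the results of \S\ref{sec:duality}. Theorem~\ref{thm:C} is proved in \S\ref{sec:nilpotent}.

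\subsection*{Conventions}

Throughout, $\pi$ is a normal subgroup of finite index in $\Gamma$ with $\cd\pi<\infty$, and $p$-groups are finite. For finite $H\leq\Gamma$ we write $WH=N_\Gamma H/H$. As $\pi$ is normal and torsionfree, $\pi_H=\pi\cap N_\Gamma H$, and this group embeds in $WH$ with finite index.

A $\Gamma$-complex is a $\Gamma$-CW complex, and it is proper if its stabilisers are finite. We write $X^{>H}$ for the set of points whose stabiliser strictly contains $H$. The notation $H^*_W(X,Y;M)$ refers to Borel equivariant cohomology. When $W$ acts freely outside $Y$, it is computed by $\Hom_W(C_*(X,Y),M)$.

\section{Recollections}\label{sec:recollections}

\subsection{Proper actions and posets of subgroups}

\begin{fact}[Serre; {\cite[\S VIII.11]{Bro82}}]\label{fact:serre}
There is a finite-dimensional proper $\Gamma$-complex $U$ such that $U^H$ is contractible for every finite $H\leq\Gamma$. We fix such a $U$.
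\end{fact}

For a group $W$, let $\A_p(W)$ be the poset of nontrivial elementary abelian $p$-subgroups. We do not distinguish between a poset and its realisation.

\begin{fact}[Quillen; {\cite[\S2]{Qui78}}]\label{fact:quillen}
If $W$ has a nontrivial normal $p$-subgroup $O$, then $\A_p(W)$ is contractible. Indeed, it is homotopy equivalent to the poset of all nontrivial $p$-subgroups, which is contracted by $Q\leq QO\geq O$.
\end{fact}

\begin{fact}[Brown; {\cite[\S X.7]{Bro82}}]\label{fact:brown}
Let $\vcd W<\infty$. The map from $\A_p(W)$ to a point induces an isomorphism on $p$-primary equivariant Farrell cohomology. In particular, for $\F_pW$-modules $M$, the map $H^j(W;M)\to H^j_W(\A_p(W);M)$ is bijective for all $j$ beyond a bound independent of $M$.
\end{fact}

\begin{lem}\label{lem:poset}
Let $R$ be $\Z$ or $\F_p$, let $X$ be a $W$-complex, and let $\mathcal{P}$ be a conjugation invariant set of nontrivial subgroups of $W$. Suppose that $X^A$ is $R$-acyclic for all $A\in\mathcal{P}$, and that $\{A\in\mathcal{P}\mid A\leq W_x\}$ is contractible whenever $W_x\neq1$. Then there are $W$-maps $X^{>1}\leftarrow T\to\mathcal{P}$ inducing isomorphisms on $R$-homology.
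\end{lem}

\begin{proof}
Let $T\subseteq X\times\mathcal{P}$ be the union of the subcomplexes $X^{A_s}\times(A_0<\dots<A_s)$. Over each open cell of $X^{>1}$ or of $\mathcal{P}$, the projection from $T$ is a product with $R$-acyclic fibre. Now filter $T$ by the preimages of the skeleta.
\end{proof}

By Fact~\ref{fact:quillen}, the second hypothesis holds for $\mathcal{P}=\A_p(W)$ if all stabilisers are $p$-groups.

\subsection{Homological algebra}

Let $R$ be $\Z$ or $\F_p$.

\begin{lem}\label{lem:index}
Let $W'\leq W$ have finite index and let $C$ be a chain complex of projective $RW$-modules. Suppose that $H^j\Hom_W(C,-)=0$ for all large $j$ and that $H^j\Hom_{W'}(C,-)=0$ for $j>e$. Then $H^j\Hom_W(C,-)=0$ for $j>e$.
\end{lem}

\begin{proof}
Otherwise let $j>e$ be maximal with $H^j\Hom_W(C,-)\neq0$. This functor is right exact. Every module $M$ is a quotient of $\Ind_{W'}^WM\cong\Coind_{W'}^WM$, on which the functor takes the value $H^j\Hom_{W'}(C,M)=0$. This is a contradiction.
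\end{proof}

Let $\mathcal{F}$ be a conjugation invariant set of finite subgroups of $\Gamma$ and let $\Orb$ be the category of the $\Gamma$-sets $\Gamma/H$ with $H\in\mathcal{F}$. An \emph{$R\Orb$-module} is a contravariant functor from $\Orb$ to $R$-modules. If $X$ is a $\Gamma$-complex with stabilisers in $\mathcal{F}$, then $\underline{C}_*(X)\colon\Gamma/H\mapsto C_*(X^H;R)$ is a complex of free $R\Orb$-modules, with one generator for each orbit of cells. We denote its homology by $\underline{H}_*(X)$.

\begin{lem}\label{lem:strata}
Let $X$ have stabilisers in $\mathcal{F}$ and let $X^H$ be contractible for all $H\in\mathcal{F}$. Suppose that $H^j_{WH}(X^H,X^{>H};M)=0$ for all $j>e$, all $H\in\mathcal{F}$ and all $R[WH]$-modules $M$. Then the constant $R\Orb$-module $\underline{R}$ has projective dimension at most $e$.
\end{lem}

\begin{proof}
The complex $\underline{C}_*(X)$ is a free resolution of $\underline{R}$. Filtering by the order of $H$, every $R\Orb$-module is a finite iterated extension of modules $N$ supported on subgroups of one order. For such $N$ we have
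\[
\Hom_{R\Orb}(\underline{C}_*(X),N)=\prod_{(H)}\Hom_{WH}\big(C_*(X^H,X^{>H}),N(\Gamma/H)\big),
\]
where $(H)$ runs over conjugacy classes. Hence $\Ext^j(\underline{R},N)=0$ for $j>e$.
\end{proof}

\begin{fact}[Auslander's lemma; cf.\ {\cite{Aus55}}]\label{fact:auslander}
Let an $R\Orb$-module $L$ be the union of submodules $0=L_0\subseteq L_1\subseteq\cdots$. If $\Ext^j(L_{i+1}/L_i,N)=0$ for all $i$, then $\Ext^j(L,N)=0$. To see this, assemble projective resolutions of the quotients into one of $L$ by the horseshoe lemma, and write a given $j$-cocycle as a coboundary one stage at a time.
\end{fact}

We also use the Eilenberg swindle: a projective module becomes free after adding a suitable free module. Thus a module of projective dimension at most $e$, where $e\geq1$, has a free resolution of length $e$.

\subsection{Finite $p$-groups}

\begin{fact}[Dotzel--Hamrick; \cite{DH81}, {\cite[\S III.5]{tD87}}]\label{fact:DH}
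Let $m$ be a conjugation invariant, order reversing function from the subgroups of a $p$-group $Q$ to the nonnegative integers. For a subquotient $G=P'/P$ of $Q$, regard $m$ as a function on the subgroups of $G$ by taking preimages. Suppose that the following \emph{Borel--Smith conditions} hold for all subquotients.
\begin{enumerate}
\item If $G\cong C_p\times C_p$, then $m(1)-m(G)=\sum_C\big(m(C)-m(G)\big)$, summed over the subgroups $C\leq G$ of order $p$.
\item If $G\cong C_p$ with $p$ odd, or $G\cong C_4$, and $C\leq G$ has order $p$, then $m(1)-m(C)$ is even.
\item If $G$ is generalised quaternion with centre $C$, then $4$ divides $m(1)-m(C)$.
\end{enumerate}
Then there is a real representation $V$ of $Q$ with $\dim V^P=m(P)$ for all $P\leq Q$.
\end{fact}

\begin{fact}[Borel--Serre; \cite{BS53}]\label{fact:BS}
A $p$-subgroup of $O(r)$ normalises a maximal torus.
\end{fact}

\begin{lem}\label{lem:generators}
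A $p$-subgroup $Q\leq O(r)$ satisfies $d(Q)\leq r$.
\end{lem}

\begin{proof}
This is clear for $r\leq1$. For $r\geq2$, put $l=\lfloor r/2\rfloor$ and let $T\cong SO(2)^l$ be a maximal torus normalised by $Q$. Then $d(Q\cap T)\leq l$. The quotient $Q/(Q\cap T)$ embeds in
\[
N_{O(r)}(T)/T\cong(O(1)\wr\Sigma_l)\times O(r-2l)\leq O(r-l),
\]
so it is generated by $r-l$ elements by induction.
\end{proof}

\section{Poincar\'e duality for centralisers}\label{sec:duality}

A group $\rho$ is a \emph{Poincar\'e duality group of dimension $m$ over $R$} if it is of type FP over $R$ and $H^*(\rho;R\rho)$ is a copy of $R$ concentrated in degree $m$. Then $\cd_R\rho=m$, and $H^j(\rho;M)\cong H_{m-j}(\rho;\omega_\rho\otimes M)$ with $\omega_\rho=H^m(\rho;R\rho)$; see \cite[\S9]{Bie81}. When no ring is named we mean $R=\Z$, and duality over $\Z$ implies duality over every $\F_p$.

Fix a prime $p$. We write $k=\F_p$, and $m(Q)=\cd_k\pi_Q$ for a $p$-subgroup $Q\leq\Gamma$.

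\begin{lem}\label{lem:drop}
Let $\rho'\leq\rho$ be Poincar\'e duality groups of the same dimension $m$ over $R$. Then $\rho'$ has finite index.
\end{lem}

\begin{proof}
By duality and Shapiro's lemma,
\[
0\neq H_m(\rho';\omega_{\rho'})\cong H^0\big(\rho;\omega_\rho^{-1}\otimes\Ind_{\rho'}^{\rho}\omega_{\rho'}\big).
\]
The coefficients on the right are induced from $\rho'$. A module induced from a subgroup of infinite index has no nonzero invariants.
\end{proof}

\subsection{Cochains with supports}

The complex $U$ need not be locally finite or cocompact, so we use the following replacement for compactly supported cochains.

\begin{cons}\label{cons:D}
For a subcomplex $Y\subseteq U$, let $D(Y)\subseteq C^*(Y;k)$ consist of the cochains whose support meets each $\pi$-orbit of cells in a finite set. This is a subcomplex, as the boundary of a cell involves only finitely many cells. For $Y'\subseteq Y$, restriction $D(Y)\to D(Y')$ is onto, and we call its kernel $D(Y,Y')$. The support condition is $\Gamma$-invariant. We need two properties.

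First, for finite $H\leq\Gamma$ we have
\begin{equation}\label{eq:D}
H^*D(U^H)\cong H^*(\pi_H;k\pi_H).
\end{equation}
Indeed, suppose that the cells $\sigma$ and $g\sigma$ lie in $U^H$, where $g\in\pi$. For $h\in H$, the element $h^{-1}g^{-1}hg\in\pi$ fixes $\sigma$, so it is trivial. Thus $g\in\pi_H$, and a $\pi$-orbit meets $U^H$ in at most one $\pi_H$-orbit. It follows that $D(U^H)\cong\Hom_{\pi_H}(C_*(U^H),k\pi_H)$. Under \eqref{eq:D}, the action of $N_\Gamma H$ is the one induced by conjugation on $\pi_H$ and $k\pi_H$.

Second, suppose that a finite subquotient $G$ of $\Gamma$ acts on $(Y,Y')$, freely outside $Y'$. Then $D(Y,Y')$ is a bounded complex of free $kG$-modules. This is because each term is induced from the space of cochains supported on a set of representatives of the $G$-orbits of cells.
\end{cons}

For versions of the next statement, see Farrell--Lafont \cite{FL04} and Mart\'inez-P\'erez \cite[Theorem~5.4]{MP13}. We include a proof to make clear that no finiteness assumption on centralisers is involved.

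\begin{prop}\label{prop:centralisers}
If $\pi$ is a Poincar\'e duality group over $k$, then so is $\pi_Q$ for every $p$-subgroup $Q\leq\Gamma$.
\end{prop}

\begin{proof}
If $C\leq Q$ is central of order $p$, then $\pi_Q$ is the centraliser of $Q/C$ in the subgroup $\pi_C$ of $\pi_CQ/C$. By induction we may therefore assume that $Q=C$ has order $p$.

As $D(U,U^C)$ is bounded and free over $kC$, restriction gives an isomorphism in Tate hypercohomology
\begin{equation}\label{eq:tate}
\tate^*(C;D(U))\cong\tate^*(C;D(U^C)).
\end{equation}
By \eqref{eq:D}, the left side has dimension one in each degree. Since $C$ acts trivially on $U^C$, the right side is $\bigoplus_jH^j(\pi_C;k\pi_C)$ in each degree. So this sum has dimension one.

It remains to show that $\pi_C$ is of type FP over $k$. Put $\Lambda=\pi C$, and for a $k\Lambda$-module $M$ put
\[
\tau(M)=\tate^0\big(C;\Hom_\pi(C_*(U),M)\big).
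\]
The functor $\tau$ commutes with filtered colimits, because $H^*(\pi;-)$ does and $U$ is finite-dimensional. The free $\Lambda$-cells of $U$ contribute free $kC$-modules, so we may replace $U$ by its singular set for $\Lambda$. This is the disjoint union of the $U^{C'}$ over all subgroups $C'\leq\Lambda$ of order $p$. The conjugates of $C$ contribute $\Lambda\times_{C\times\pi_C}U^C$, and so $\tau(M)$ has
\[
\tate^0\big(C;\Hom_{\pi_C}(C_*(U^C),M)\big)
\]
as a natural direct factor. Now let $B$ be a $k\pi_C$-module, with trivial action of $C$. Over $C\times\pi_C$ it is a natural direct summand of $M=\Ind_{C\times\pi_C}^\Lambda B$. Hence $\bigoplus_jH^j(\pi_C;B)$ is a natural retract of $\tau(\Ind B)$, and it commutes with filtered colimits in $B$. This characterises groups of type $\mathrm{FP}_\infty$ over $k$ \cite[Theorem~1.3]{Bie81}. As $\cd\pi_C<\infty$, the proof is complete.
\end{proof}

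\subsection{Tangent representations}

\begin{prop}\label{prop:tangent}
Let $\pi$ be a Poincar\'e duality group of dimension $n$ over $k$, and let $Q\leq\Gamma$ be a $p$-subgroup. There is an $n$-dimensional real representation $V$ of $Q$ with $\dim V^P=m(P)$ for all $P\leq Q$. It is faithful if $\Gamma$ has no nontrivial finite normal subgroup.
\end{prop}

\begin{proof}
We check the conditions of Fact~\ref{fact:DH} by running Borel's classical argument with the complexes $D$. A subquotient $G=P'/P$ of $Q$ acts on $Y=U^P$. For a pair of $G$-subcomplexes write $h^*(Y',Y'')=H^*(G;D(Y',Y''))$, which is a module over $H^*(G)=H^*(G;k)$. Let $S\leq G$ be normal. By \eqref{eq:D} and Proposition~\ref{prop:centralisers}, the complex $D(Y^S)$ is quasi-isomorphic to the trivial module $k$ placed in degree $m(S)$. So $h^*(Y^S)$ is free on one generator of that degree.

In cases (2) and (3), the group $G$ acts freely outside $Y^C$. Thus $h^*(Y)\to h^*(Y^C)$ is bijective in high degrees. This map is multiplication by a class in $H^*(G)$ of degree $m(1)-m(C)$, which therefore is not nilpotent. Modulo nilpotent elements, $H^*(G)$ is a polynomial ring on one generator, of degree $2$ in case (2) and of degree $4$ in case (3). This gives the required divisibility.

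In case (1), let $z\in H^*(G)$ be the product of the Bocksteins of all nonzero classes in $H^1(G)$. It is not a zero divisor, and it restricts to zero on every proper subgroup. Each term of the bounded complex $D(Y^S,Y^G)$ is a finite sum of modules induced from proper subgroups, so $z$ acts nilpotently on $h^*(Y^S,Y^G)$. It follows that $h^*(Y^S)\to h^*(Y^G)$ is injective. As $\dim H^j(G)=j+1$, we obtain
\[
\dim h^j(Y^S,Y^G)=m(S)-m(G)\qquad\text{for large $j$.}
\]
The action is free outside $Y'=\bigcup_CY^C$, and $D(Y',Y^G)=\bigoplus_CD(Y^C,Y^G)$. Hence $h^j(Y,Y^G)\cong\bigoplus_Ch^j(Y^C,Y^G)$ for large $j$. Comparing dimensions proves (1), and so $V$ exists.

Let $P$ be the kernel of $V$. Then $m(P)=n$, so $\pi_P$ has finite index in $\Gamma$ by Lemma~\ref{lem:drop}. Thus $P$ has finitely many conjugates. By Dietzmann's lemma, a finite conjugation invariant set of torsion elements generates a finite group. Hence $P$ lies in a finite normal subgroup of $\Gamma$.
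\end{proof}

\begin{cor}\label{cor:inequality}
Let $\pi$ be a Poincar\'e duality group of dimension $n$ over $k$, and suppose that $\Gamma$ has no nontrivial finite normal subgroup. Then $m(Q)+d(Q)\leq n$ for every $p$-subgroup $Q\leq\Gamma$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:generators} to the faithful representation $V/V^Q$.
\end{proof}

\subsection{Dimension three}

For $n=3$ our construction needs some control over the equality case of \eqref{eq:key}, which occurs for example for the dihedral group of order $8$. The following is enough.

\begin{condition}\label{cond:three}
For every prime $p$ and all $p$-subgroups $1\neq P\trianglelefteq Q$ of $\Gamma$ such that $Q/P$ is elementary abelian and $m(Q)+\rk(Q/P)=3$, the group $WP$ has a nontrivial normal $p$-subgroup.
\end{condition}

\begin{prop}\label{prop:three}
Let $\pi$ be a Poincar\'e duality group of dimension $3$, and suppose that $\Gamma$ has no nontrivial finite normal subgroup. Then Condition~\ref{cond:three} holds.
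\end{prop}

\begin{proof}
Let $P$ and $Q$ be as in the condition. Corollary~\ref{cor:inequality} forces $\rk(Q/P)=d(Q)$, so $P$ is the Frattini subgroup of $Q$. Let $V$ be the representation of Proposition~\ref{prop:tangent}. By Fact~\ref{fact:BS} it embeds $Q$ in $O(2)\times O(1)$, and then $P\leq SO(2)$. Thus $V^P$ is a line and $m(P)=1$. Let $Q_0\leq O(2)$ be the subgroup of $Q$ fixing this line pointwise. If $m(Q)=1$ then $Q_0=Q$, and if $m(Q)=0$ then $Q_0$ has index two. In both cases $Q_0/P$ has rank two. In particular, $p=2$.

A torsionfree Poincar\'e duality group of dimension one over a field is finitely generated with two ends, hence infinite cyclic. So $\pi_P\cong\Z$. The centraliser of $\pi_P$ in $N_\Gamma P$ has a central subgroup of finite index, so its torsion elements form a finite subgroup $T$, which is normal in $N_\Gamma P$. Since $m(Q_0)=1$, the group $Q_0$ centralises a nontrivial subgroup of $\pi_P$, and hence all of it. Thus $Q_0\leq T$.

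Let $T^+\leq T$ be the kernel of the conjugation action on $H^3(\pi;\Z\pi)\cong\Z$. It is normal in $N_\Gamma P$. It contains $P$, which is generated by squares in $Q$, and $Q_0\cap T^+$ is strictly larger than $P$. It therefore suffices to show that $T^+$ has a normal Sylow $2$-subgroup.

Let $S$ be a nontrivial Sylow $q$-subgroup of $T^+$ with $q$ odd. We now work over $\F_q$. By Proposition~\ref{prop:tangent}, the group $S$ embeds in $O(3)$, so it is a cyclic group of rotations. Its subgroup $C$ of order $q$ has $\cd_{\F_q}\pi_C=1$. Hence $\pi_C$ is infinite cyclic, and it contains $\pi_P$. The group $N=N_{T^+}(C)$ centralises $\pi_P$, so it centralises $\pi_C$. It thus acts trivially on both $H^1D(U^C)$ and $H^3D(U)$. In degree three, \eqref{eq:tate} now gives an $N$-equivariant isomorphism
\[
\tate^0(C;\F_q)\cong\tate^2(C;\F_q)\cong\Hom(C,\F_q).
\]
So $N$ centralises $C$. An automorphism of $S$ of order prime to $q$ is detected on $C$, whence $S$ is central in its normaliser in $T^+$. By Burnside's transfer theorem, $T^+$ has a normal $q$-complement. The intersection of these complements over all odd $q$ is a normal Sylow $2$-subgroup.
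\end{proof}

\section{Contractible complexes of minimal dimension}\label{sec:construction}

In this section we prove the following form of Theorem~\ref{thm:B}. Its hypotheses are in force throughout the section.

\begin{thm}\label{thm:criterion}
Let $n\geq3$ and $\cd\pi\leq n$. Suppose that \eqref{eq:key} holds for all primes $p$ and all nontrivial $p$-subgroups $Q$. If $n=3$, suppose also that Condition~\ref{cond:three} holds. Then there is a contractible $\Gamma$-complex of dimension at most $n$ whose stabilisers have prime power order.
\end{thm}

\subsection{Estimates mod $p$}

Fix a prime $p$, and write $k=\F_p$ and $m(Q)=\cd_k\pi_Q$ as before. Let $E$ be the classifying space for the family of $p$-subgroups of $\Gamma$. Thus its stabilisers are $p$-groups and $E^P$ is contractible for every $p$-subgroup $P$. It may be infinite-dimensional. Put $e=n$ if $n\geq4$, and $e=2$ if $n=3$.

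\begin{prop}\label{prop:estimates}
The following hold.
\begin{enumerate}
\item $H^j_\pi(E^{>1};M)=0$ for all $j\geq n$ and all $k\pi$-modules $M$.
\item $H^j_{WP}(E^P,E^{>P};M)=0$ for all $j>e$, all nontrivial $p$-subgroups $P$ and all $k[WP]$-modules $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be any $p$-subgroup. A proper subgroup of a $p$-group is strictly contained in its normaliser, so $E^{>P}$ is the singular set of the $WP$-complex $E^P$. By Lemma~\ref{lem:poset}, we may replace $E^{>P}$ by $\A=\A_p(WP)$ when computing equivariant cohomology mod $p$. Put
\[
b=\max\{m(Q)+\rk(Q/P)\mid P\trianglelefteq Q,\ Q/P\text{ an elementary abelian $p$-group}\},
\]
where $Q=P$ is allowed. Since $\rk(Q/P)\leq d(Q)$, we have $b\leq n$.

An $s$-simplex of $\A$ with largest vertex $Q/P$ has $s<\rk(Q/P)$, and its stabiliser in $\pi_P$ is $\pi_Q$. The skeletal spectral sequence for $H^*_{\pi_P}(\A;M)$ has as its term $E_1^{s,t}$ a product of groups $H^t(\pi_Q;M)$ of this kind, so that term vanishes for $s+t\geq b$. Therefore
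\[
H^j_{\pi_P}(E^{>P};M)=0\qquad\text{for }j\geq b.
\]
For $P=1$ this is (1). As $m(P)\leq b$, we also get $H^j_{\pi_P}(E^P,E^{>P};M)=0$ for $j>b$. By Fact~\ref{fact:brown}, the corresponding groups for $WP$ vanish in high degrees, uniformly in $M$. By Lemma~\ref{lem:index} they vanish for $j>b$.

This proves (2) unless $n=b=3$. In that case $\A$ is contractible by Condition~\ref{cond:three} and Fact~\ref{fact:quillen}, so the groups vanish in all degrees.
\end{proof}

\subsection{The singular part}

\begin{prop}\label{prop:singular}
There is a $\Gamma$-complex $S_p$ of dimension at most $n$, whose stabilisers are nontrivial $p$-groups, such that
\begin{enumerate}
\item $S_p^P$ is $\F_p$-acyclic for every nontrivial $p$-subgroup $P\leq\Gamma$;
\item $H^n_\pi(S_p;M)=0$ for every $\Z\pi$-module $M$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\Gamma$ has no $p$-torsion, take $S_p=\emptyset$. Otherwise let $\Orb$ be the orbit category on the nontrivial $p$-subgroups. All chain complexes below are integral.

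\emph{Step 1: a resolution.} Let $Y$ be the $(n-2)$-skeleton of $E^{>1}$ and let $K=\underline{H}_{n-2}(Y)$. Every $Y^P$ with $\Gamma/P\in\Orb$ is $(n-3)$-connected, so there is an exact sequence
\begin{equation}\label{eq:syzygy}
0\to K\to\underline{C}_{n-2}(Y)\to\dots\to\underline{C}_0(Y)\to\underline{\Z}\to0.
\end{equation}
Its values are free abelian groups, so it stays exact mod $p$. By Proposition~\ref{prop:estimates}(2) and Lemma~\ref{lem:strata}, the $k\Orb$-module $K/p$ has projective dimension at most $e-n+1$. Over $\Z\Orb$ it thus has projective dimension at most $e-n+2$. The module
\[
L=K[1/p]/K
\]
is the union of the submodules $p^{-i}K/K$, with successive quotients $K/p$. By Fact~\ref{fact:auslander} it satisfies the same bound. Choose a free resolution
\[
0\to F_2\to F_1\xrightarrow{\ \partial\ }F_0\to L\to0,
\]
with $F_2=0$ if $n=3$, and lift $F_0\to L$ to a map $\varphi\colon F_0\to K[1/p]$. Then $\varphi\partial$ takes values in $K$, and the sequence
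\begin{equation}\label{eq:resolution}
0\to F_2\to F_1\xrightarrow{\ \psi\ }K\oplus F_0\to K[1/p]\to0
\end{equation}
is exact, where $\psi=(-\varphi\partial,\partial)$ and the next map is $(x,y)\mapsto x+\varphi(y)$.

\emph{Step 2: attaching cells.} For each generator of $F_0$, located at $\Gamma/P$ say, attach $\Gamma/P\times D^{n-2}$ to $Y$ along a constant map to a vertex of $Y^P$. The resulting complex $Y_0$ has $(n-3)$-connected fixed sets and $\underline{H}_{n-2}(Y_0)=K\oplus F_0$.

By the Hurewicz theorem, the image under $\psi$ of each generator of $F_1$ is spherical in the relevant fixed set. Attach an orbit of $(n-1)$-cells for each generator accordingly, and call the result $Y_1$. By \eqref{eq:resolution},
\[
\underline{H}_{n-2}(Y_1)=K[1/p],\qquad\underline{H}_{n-1}(Y_1)=F_2.
\]
If $n=3$, put $S_p=Y_1$. If $n\geq4$, then each $Y_1^P$ is $(n-3)$-connected and in particular simply connected, so the Hurewicz map is still onto in degree $n-1$. We then obtain $S_p$ by attaching an orbit of $n$-cells along each generator of $F_2$.

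In either case, the only nonzero reduced homology group of $S_p^P$ is $K(\Gamma/P)[1/p]$. This proves (1). Moreover, $\underline{C}_*(S_p,Y)$ is the resolution $F_*$ shifted up by $n-2$.

\emph{Step 3: the top cohomology.} Given a $\Z\pi$-module $M$, define a $\Z\Orb$-module by $\widetilde{M}(\Gamma/P)=\Hom_\pi(\Z[\Gamma/P],M)$. For every $\Gamma$-complex $X$ whose stabilisers are nontrivial $p$-groups, the Yoneda lemma gives
\[
\Hom_{\Z\Orb}(\underline{C}_*(X),\widetilde{M})=\Hom_\pi(C_*(X),M).
\]
As $\dim Y\leq n-2$, the group $H^n_\pi(S_p;M)$ is thus isomorphic to $H^n_\pi(S_p,Y;M)=\Ext^2(L,\widetilde{M})$. By Fact~\ref{fact:auslander}, it suffices to prove that $\Ext^2(K/p,\widetilde{M})=0$.

Write $h^j(M)=H^j_\pi(E^{>1};M)=\Ext^j(\underline{\Z},\widetilde{M})$. Dimension shifting along \eqref{eq:syzygy} gives $\Ext^j(K,\widetilde{M})=h^{n-1+j}(M)$ for $j\geq1$. So there is an exact sequence
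\[
h^n(M)\xrightarrow{\ p\ }h^n(M)\to\Ext^2(K/p,\widetilde{M})\to h^{n+1}(M)\xrightarrow{\ p\ }h^{n+1}(M).
\]
The kernel and cokernel of $p\colon M\to M$ are $k\pi$-modules, so $h^j$ vanishes on them for $j\geq n$ by Proposition~\ref{prop:estimates}(1). Hence $M\to pM$ induces isomorphisms on $h^n$ and $h^{n+1}$, while $pM\to M$ induces a surjection on $h^n$ and an injection on $h^{n+1}$. The first map in the sequence is therefore onto and the last is injective. This proves (2).
\end{proof}

\subsection{The free part}

The last step is an equivariant Eilenberg--Ganea argument; compare Kropholler--Mislin \cite{KM98}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $S=\coprod_pS_p$. Attach free $\Gamma$-cells of dimension at most $n-1$ to obtain an $(n-2)$-connected $\Gamma$-complex $X_0\supseteq S$, and write $C_*=C_*(X_0)$. As no $n$-cells were added, Proposition~\ref{prop:singular}(2) gives $H^n_\pi(X_0;M)=0$ for all $M$. Taking $M=C_n$, we see that $\partial\colon C_n\to C_{n-1}$ is split injective over $\Z\pi$. So $N=H_{n-1}(X_0)$ is the only reduced homology group of $X_0$ that can be nonzero. In the exact sequence
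\[
0\to N\to C_{n-1}/\partial C_n\to C_{n-2}\to\dots\to C_0\to\Z\to0,
\]
the $n$ middle terms are projective over $\Z\pi$. Since $\cd\pi\leq n$, so is $N$.

We claim that $N$ is projective over $\Z\Gamma$. Let $Q$ be a nontrivial $p$-subgroup and let $X'\subseteq X_0$ be the singular set for the action of $Q$. For $1\neq A\leq Q$, the fixed set $X_0^A=S_p^A$ is $\F_p$-acyclic. By Lemma~\ref{lem:poset} and Fact~\ref{fact:quillen}, so is $X'$. Thus $p$ acts invertibly on the reduced homology of $X'$, and the reduced chain complex of $X'$ has trivial Tate hypercohomology over $Q$. The same is true of the bounded free complex $C_*(X_0,X')$. It follows that $\tate^*(Q;N)=0$.

By restriction to Sylow subgroups, $N$ is cohomologically trivial over every finite subgroup of $\Gamma$. Being free abelian, it is projective over every finite subgroup by Rim's theorem \cite[\S VI.8]{Bro82}. Hence $C_*(U)\otimes N$ is a projective resolution of $N$ over $\Z\Gamma$ of finite length. Lemma~\ref{lem:index}, applied to this resolution with $e=0$, proves the claim.

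Choose a free $\Z\Gamma$-module $F$ such that $N\oplus F$ is free. Attaching free orbits of $(n-1)$-cells along constant maps, we replace $N$ by $N\oplus F$. Since $n\geq3$, the Hurewicz theorem allows us to attach free orbits of $n$-cells along a basis of this module. The resulting complex is simply connected and acyclic, hence contractible. It has dimension at most $n$, and its singular set is $S$.
\end{proof}

\section{Groups with nilpotent torsion}\label{sec:nilpotent}

If the centralisers satisfy duality integrally, we can work with $\EG$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $n_H=\cd\pi_H$. We show by descending induction on the order of the finite subgroup $H$ that
\begin{equation}\label{eq:nilpotent}
H^j_{\pi_H}(U^H,U^{>H};M)=0\qquad\text{for $j>n_H$ and all $\Z\pi_H$-modules $M$.}
\end{equation}
By nilpotence, $N_KH>H$ for every finite $K>H$. So $U^{>H}$ is the singular set of the $WH$-complex $U^H$. By Lemma~\ref{lem:poset}, it has the homology of the poset of nontrivial finite subgroups of $WH$. If $WH$ has a nontrivial finite normal subgroup $O$, this poset is contracted by $A\leq AO\geq O$, and \eqref{eq:nilpotent} follows.

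Suppose that there is no such subgroup, and let $K>H$ be finite. By Dietzmann's lemma, the centraliser of $N_KH/H$ has infinite index in $WH$. So $\pi_K$ has infinite index in $\pi_H$, and $n_K<n_H$ by Lemma~\ref{lem:drop}. Filter $U^{>H}$ by the orders of the stabilisers. The $\pi_H$-equivariant cohomology of each filtration step is a product of groups $H^*_{\pi_K}(U^K,U^{>K};M)$ with $K>H$. By induction, $H^j_{\pi_H}(U^{>H};M)=0$ for $j\geq n_H$. As $U^H$ is contractible, this proves \eqref{eq:nilpotent}.

Since $U$ is finite-dimensional, Lemma~\ref{lem:index} lets us replace $\pi_H$ by $WH$ in \eqref{eq:nilpotent}. By Lemma~\ref{lem:strata}, the module $\underline{\Z}$ has projective dimension at most $n$ over the orbit category of all finite subgroups. For $n\geq3$ this implies that $\EG$ has an $n$-dimensional model \cite[Theorem~0.1]{LM00}.
\end{proof}

\end{document}
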